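\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cK}{\mathcal K}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cX}{\mathcal X}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\sS}{\mathsf S}
\newcommand{\e}{\varepsilon}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\dv}{\operatorname{div}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Semiclassical equations for interacting Bloch electrons]
{Derivation of the semiclassical equations for Bloch electrons
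from many-body Coulomb dynamics, with band crossings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive the self-consistent semiclassical equations of solid state physics
from the Schr\"odinger equation for $N$ electrons in a three-dimensional
crystal with exact Coulomb repulsion, in the mean-field limit at a fixed number
of electrons per cell. The periodic potential is any locally square integrable
function, and its bands may cross in any way. For all initial states of bounded
energy per particle and all times, every limit point is a superposition of weak
solutions of a Vlasov--Poisson equation on the manifold of Bloch bands.
We prove two weak-strong uniqueness criteria. They give convergence to a single
solution, globally in time, for arbitrary occupations of isolated bands and for
two classes of solutions that pass through band crossings.
\end{abstract}

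\maketitle

\section{Introduction}

We obtain the semiclassical transport equations for electrons in a crystal as a
limit of the $N$-body Schr\"odinger equation. The electrons repel each other
through the Coulomb force, without cutoff, and no hypothesis is placed on the
band structure. The derivations of the self-consistent equations known to us
start from an effective one-body model and exclude band crossings.

\subsection{The semiclassical model of conduction}

According to this model \cite[Ch.~12]{AM}, an electron in the band $\lambda_j$
moves by $\dot x=\nabla\lambda_j(k)$, $\dot k=F$, and never changes its band.
The occupation numbers $0\le f_j\le1$ then solve
\begin{equation}\label{bands}
\partial_tf_j+\nabla\lambda_j(k)\cdot\nabla_xf_j+F\cdot\nabla_kf_j=0 .
\end{equation}
The electron-electron interaction enters only through the force $F$, which
contains the Coulomb field of the total density. We recall what is known about
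the justification of \eqref{bands}.

\subsubsection{Independent electrons}
For one particle in a periodic potential, the limit was obtained with Wigner
measures in \cite{MMP,GMMP}. External forces were treated for isolated bands
in \cite{HST,PST}. At a crossing, an individual wave packet can change its band
with probability of order one; see \cite{FG,WW} for particular types of
crossings.

\subsubsection{Self-consistent fields}
The closest result to ours is due to Bechouche, Mauser and Poupaud \cite{BMP}.
They derived \eqref{bands}, coupled to the Poisson equation, from the
Schr\"odinger--Poisson system. Their data are concentrated in isolated bands,
and they identify band crossing as the main difficulty of the approach.

\subsubsection{From $N$ fermions to the Vlasov equation}
Without a lattice, the Vlasov equation was derived for smooth interactions by
Narnhofer and Sewell \cite{NS} and by Spohn \cite{Sp}. In the same scaling,
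Hartree--Fock dynamics was derived for regular interactions in \cite{BPS},
for the Coulomb interaction under a condition on the solution in \cite{PRSS},
and for weaker singularities in \cite{CLS}. For classical point charges, which
obey no exclusion principle, the Coulomb mean-field limit has been proved on a
short time interval \cite{HL}.

\subsection{Main results of this paper}

Let $\e$ be the ratio of the lattice spacing to the size of the sample. We take
$N\sim\e^{-3}$ electrons and a coupling constant of order $1/N$. For every
periodic potential we prove the following.
\begin{enumerate}
\item Every limit point of the dynamics is a probability measure on weak
solutions of \eqref{bands}, on any time interval. If two bands cross along a
surface, they have to be relabelled so that they continue analytically.
Crossings at points or along curves cause no transitions in the limit.
\item If the limit equation has a solution that is locally constant near the
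crossings, or has bounded variation in $k$ in a suitable sense, then the whole
sequence converges to it.
\item Convergence therefore holds for all times for arbitrary data in isolated
bands. It also holds for all times for Bloch oscillations through point and line
crossings, and for inhomogeneous data driven through conical points by a strong
field.
\end{enumerate}
The precise statements are in Section \ref{sec-main}.

\begin{remark}
We point out the following.
\begin{itemize}
\item To our knowledge, this is the first derivation of \eqref{bands} from
interacting electrons, and the first derivation of the self-consistent equation
through band crossings.
\item Both singularities, that of the force and that of the bands, are controlled
by the Pauli principle. It bounds the operator norm of a one-body observable by a
trace norm. Trace norm commutator bounds were imposed on the state in
\cite{BPS}; here they are needed only for the test observable. An upper bound on
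the density operator was used to average over singularities of a one-body
potential in \cite{AFFGP}.
\item We do not prove that weak solutions are unique through arbitrary crossings.
Outside the cases in {\rm(2)}, the result is the subsequential statement
{\rm(1)}. We give no rate, and we do not include magnetic fields.
\end{itemize}
\end{remark}

\section{Definition of the model}

\subsection{The $N$-body Schr\"odinger system}

Let $\Lambda\subset\R^3$ be a lattice with cell volume one and dual lattice
$\Lambda^*$. Put $\T=\R^3/\Lambda$, $\T^*=\R^3/\Lambda^*$, and
$e_p(x)=e^{ip\cdot x}$ for $p\in\Lambda^*$. Let $G$ be the Coulomb potential,
$-\Delta G=\delta-1$ on $\T$. It is even and bounded below, and
$|\nabla G(x)|\le C|x|^{-2}$ near $0$.

We fix a real $V\in L^2(\T)$, which may have the Coulomb singularities of
nuclei. We also fix a smooth real potential $U(t,x)$ and a smooth function
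$A:\R\to\R^3$, which produces the uniform force $\dot A$. For $\e=1/L$ with
$L\in\mathbb N$, and $N=N_\e$ with $\e^3N\to\nu>0$, let
\begin{equation}
H_\e(t)=\sum_{j=1}^N\Big(\tfrac12(-i\e\nabla_j+A(t))^2+V(x_j/\e)+U(t,x_j)\Big)
+\e^3\sum_{i<j}G(x_i-x_j)
\end{equation}
act on the antisymmetric functions in $L^2(\T^N)$. Its domain is $H^2$, and it
generates a unitary propagator that preserves this domain. We consider density
matrices solving $i\e\partial_t\Gamma_\e=[H_\e,\Gamma_\e]$, and write
$\langle X\rangle_t=\Tr\Gamma_\e(t)X$. Throughout, we assume
\begin{equation}\label{energy}
\sup_\e\ \e^3\langle H_\e(0)\rangle_0<\infty .
\end{equation}

\subsection{The Bloch manifold}

Let $h(k)=\frac12(-i\nabla+k)^2+V$ on $L^2(\T)$, with eigenvalues
$\lambda_1(k)\le\lambda_2(k)\le\dots$. This family is \emph{equivariant}:
$h(k+q)=e_{-q}h(k)e_q$ for $q\in\Lambda^*$. After adding a constant to $V$,
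\begin{equation}\label{lower}
h(k)\ge\tfrac14(-i\nabla+k)^2+1,\qquad
\Tr\mathbf 1(h(k)\le R)\le CR^{3/2}.
\end{equation}

A \emph{branch} on a ball in $\R^3$ is a real analytic pair $(E(k),P(k))$, where
$P(k)\ne0$ is an orthogonal projection, $h(k)P(k)=E(k)P(k)$, and $P(k)$ is the
whole eigenprojection for almost every $k$. Distinct germs of branches at the
same $k$ have orthogonal projections, by continuity.

The \emph{Bloch manifold} $\cB$ is the set of germs $\sigma$ of branches, where
germs at $k$ and $k+q$ are identified by equivariance. The map $\sigma\mapsto k$
provides local coordinates and a flat metric. We use the measure
$d\sigma=(2\pi)^{-3}(\operatorname{rank}P)\,dk$. By \eqref{lower} and the
Feynman--Hellmann formula, $E\ge1$ and $|\nabla E|^2\le4E$.

An isolated band of constant multiplicity is a compact component of $\cB$.
More generally, suppose that
\[
\cZ_n=\{k\in\T^*:\ \lambda_j(k)=\lambda_{j+1}(k)\text{ for some }j\le n\}
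\]
has zero two-dimensional Hausdorff measure, $\mathcal H^2(\cZ_n)=0$. Then
$\cZ_n$ disconnects no ball. Hence each of the first $n$ bands is a component of
$\cB$, which is identified with an open set of full measure in $\T^*$.

For $\varphi\in C_c^\infty(\cB)$ we define the smooth equivariant family
\[
a_\varphi(k)=\sum_{\sigma\text{ over }k}\varphi(\sigma)P_\sigma(k).
\]
It commutes with $h(k)$, and $a_\varphi a_\psi=a_{\varphi\psi}$. Fix a smooth
$\theta:\R\to[0,1]$ that equals $1$ on $(-\infty,1]$ and $0$ on $[2,\infty)$.
The only fact about crossings that we need is the following lemma, proved in
Appendix \ref{app-B}.

\begin{lemma}\label{lm-cutoff}
For every $n\ge1$ there is $\zeta_n\in C^\infty(\T^*;[0,1])$ with
$\|1-\zeta_n\|_{L^1}+\|\nabla\zeta_n\|_{L^1}\le n^{-3}$ such that
$\chi_n:=\theta(E/n)\zeta_n(k)$ belongs to $C_c^\infty(\cB)$ and
$a_{\chi_n}(k)=\zeta_n(k)\,\theta(h(k)/n)$.
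\end{lemma}

\subsection{The limit equation and its solution space}

On $\T\times\cB$ we consider
\begin{equation}\label{BVP}
\partial_tf+\nabla E\cdot\nabla_xf+F_f\cdot\nabla_kf=0,\qquad
F_f=\dot A-\nabla U-\nabla G*\rho_f,
\end{equation}
where $\rho_f=\int_\cB f\,d\sigma$. On the first $n$ bands this is \eqref{bands}
whenever $\mathcal H^2(\cZ_n)=0$. Integrals without a domain are over
$\T\times\cB$, with respect to $dx\,d\sigma$.

\begin{definition}
A weak solution on $[0,T]$ is a weak-$*$ continuous map $t\mapsto f(t)$ with
$0\le f\le1$, $\sup_t\int f<\infty$ and $\int_0^T\!\int Ef<\infty$, such that for
all $\Phi\in C_c^1(\T\times\cB)$, in the sense of distributions in $t$,
\[
\frac{d}{dt}\int f\Phi=\mathfrak b_t(f;\Phi):=
\int f\,\big(\nabla E\cdot\nabla_x\Phi+F_f\cdot\nabla_k\Phi\big).
\]
\end{definition}

The last integral is finite because $f$ is bounded and $F_f\in L^1(\T)$.
If $|w|\le1$, then \eqref{lower} gives
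$\rho_{|w|}\le CR^{3/2}+R^{-1}\rho_{E|w|}$ for all $R>0$. Therefore
\begin{equation}\label{53}
\|\rho_{|w|}\|_{L^{5/3}}^{5/3}\le C\int E|w| .
\end{equation}

\subsection{Observables}

The space $L^2(\T)$ is the orthogonal sum, over $\ell\in\Lambda^*/L\Lambda^*$,
of the spaces $\{e_\ell(x)u(x/\e):u\in L^2(\T)\}$. An equivariant family $a(k)$
defines an operator $a^\sharp$, depending on $\e$ and $t$, by
\[
a^\sharp\big(e_\ell\,u(\cdot/\e)\big)
=e_\ell\,\big(a(\e\ell+A(t))u\big)(\cdot/\e).
\]
Then $h^\sharp=\frac12(-i\e\nabla+A)^2+V(x/\e)$, and
\begin{equation}\label{calc}
(ab)^\sharp=a^\sharp b^\sharp,\qquad
a^\sharp e_p=e_p\,a(\cdot+\e p)^\sharp,\qquad
\partial_ta^\sharp=(\dot A\cdot\nabla a)^\sharp .
\end{equation}
If $a$ is continuous in the trace norm $\|\cdot\|_1$, Riemann sums give
\begin{equation}\label{riemann}
\e^3\|a^\sharp\|_1\to(2\pi)^{-3}\int_{\T^*}\|a(k)\|_1\,dk .
\end{equation}
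Let $\cS$ be the class of equivariant families that are locally finite sums
$\sum|u(k)\rangle\langle u'(k)|$, with $u,u'$ smooth maps into $H^2(\T)$.
It contains all $a_\varphi$ and their derivatives, since $(h(k)+i)^{-1}$ is
analytic as a map from $L^2$ to $H^2$.

For a one-body operator $O$ put $\sS(O)=\e^3\sum_jO_j$. Then
\begin{equation}\label{pauli}
\|\sS(O)\|\le\e^3\min\big(N\|O\|,\|O\|_1\big),\qquad
[\sS(O),\sS(O')]=\e^3\sS([O,O']).
\end{equation}
The trace norm bound is the Pauli principle. It follows from the singular value
decomposition, since fermionic creation and annihilation operators of unit
vectors have norm at most one.

Let $\cT$ be the span of the functions $e_p(x)\varphi(\sigma)$ with
$\varphi\in C_c^\infty(\cB)$. For $\Phi\in\cT$ we define, by linearity,
\[
\Op(e_p\varphi)=e_pa_\varphi^\sharp,\qquad M(\Phi)=\sS(\Op\Phi).
\]
Thus $M$ is the empirical distribution of position, quasimomentum and band.
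By \eqref{calc},
\begin{equation}\label{hom}
\Op(\Phi)\Op(\Phi')=\Op(\Phi\Phi')+O(\e),\qquad
\Op(\Phi)^*=\Op(\bar\Phi)+O(\e).
\end{equation}
Here and below, $O(\cdot)$ refers to the operator norm and is uniform for
$t\in[0,T]$.

\section{Statement of main results and outline of proof strategy}
\label{sec-main}

Let $\cX=\{f:0\le f\le1,\ \int f\le\nu\}$. With the weak-$*$ topology of
$L^\infty$, this is a compact metrizable space.

\begin{theorem}\label{thm-1}
Assume \eqref{energy}, and let $T>0$. Every sequence $\e\to0$ has a subsequence
for which there is a probability measure $\mathbb P$ on $C([0,T];\cX)$,
concentrated on weak solutions of \eqref{BVP}, such that
\[
\big\langle M(\Phi_1)\cdots M(\Phi_r)\big\rangle_t\ \longrightarrow\
\int\prod_{j=1}^r\Big(\int f(t)\Phi_j\Big)\,d\mathbb P(f)
\]
uniformly on $[0,T]$, for all $r$ and all $\Phi_1,\dots,\Phi_r\in\cT$.
\end{theorem}

We write $|X|^2=X^*X$. The initial states \emph{concentrate at} $f_0\in\cX$ if
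$\langle|M(\Phi)-\int f_0\Phi|^2\rangle_0\to0$ for all $\Phi\in\cT$.

\begin{theorem}\label{thm-2}
Assume \eqref{energy}, and let the initial states concentrate at $f_0$. Suppose
that \eqref{BVP} has a weak solution $f$ on $[0,T]$ with $f(0)=f_0$ which
satisfies one of the following conditions.
\begin{itemize}
\item[(A)] There are a compact set $\cK\subset\cB$ and a locally constant function
$c$ on $\cB\setminus\cK$ such that $f(t,x,\sigma)=c(\sigma)$ for
$\sigma\notin\cK$.
\item[(B)] The total variation $m(t,x)$ of $f(t,x,\cdot)$ on $\cB$ belongs to
$L^1([0,T];L^q(\T))$ for some $q>3$.
\end{itemize}
Then $f$ is the only weak solution with datum $f_0$. For all $\Phi\in\cT$ and
$u\in C(\T)$, uniformly on $[0,T]$,
\begin{equation}\label{conv}
\Big\langle\Big|M(\Phi)-\int f(t)\Phi\Big|^2\Big\rangle_t
+\Big\langle\Big|\sS(u)-\int_\T\rho_{f(t)}u\,dx\Big|^2\Big\rangle_t
\ \longrightarrow\ 0 .
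\end{equation}
\end{theorem}

\begin{corollary}\label{cor}
Assume \eqref{energy}, and let the initial states concentrate at $f_0$. There is
a unique weak solution on $[0,T]$, and \eqref{conv} holds, in each of the
following cases.
\begin{itemize}
\item[(i)] $T$ is arbitrary, and $f_0$ has the form in {\rm(A)} with $\cK$ a finite
union of compact components of $\cB$. This covers every measurable occupation
of finitely many isolated bands.
\item[(ii)] $f_0$ has the form in {\rm(A)}, and $T$ is small enough. This covers
Fermi seas $\mathbf 1(E<\mu(x))$ with $\mu(\T)\subset I$, for a compact interval
$I$ such that $E^{-1}(I)$ is compact.
\end{itemize}
In the next two cases, $\mathcal H^2(\cZ_n)=0$ and $f_0=(f_{0,j})_{j\le n}$ is
carried by the first $n$ bands.
\begin{itemize}
\item[(iii)] $T$ is arbitrary, $U=0$, and $f_{0,j}\in BV(\T^*)$ does not depend on
$x$. The limit is the Bloch oscillation $f_j(t,k)=f_{0,j}(k-A(t)+A(0))$.
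\item[(iv)] $T$ is arbitrary, the $f_{0,j}$ are Lipschitz on $\T\times\T^*$, and
$\cZ_n$ is finite with $|\nabla^2\lambda_j|\le C/\operatorname{dist}(k,\cZ_n)$ for
$j\le n$, as at conical points. Moreover, for some unit vector $\omega$,
\[
\dot A(t)\cdot\omega>\|\nabla U(t)\|_{L^\infty}+n\|\nabla G\|_{L^1}
\qquad\text{on }[0,T].
\]
\end{itemize}
\end{corollary}

\begin{remark}
Slater determinants can realize any $f_0$ with $0\le f_0\le1$, $\int f_0=\nu$ and
$\int Ef_0<\infty$. By a diagonal argument it suffices to treat finite sums
$f_0=\sum_j|u_j(x)|^2\varphi_j(\sigma)$, with trigonometric polynomials
satisfying $\sum|u_j|^2=1$ and with $\varphi_j\in C_c^\infty(\cB;[0,1])$.
The operator $\gamma=\sum_ju_ja_{\varphi_j}^\sharp\bar u_j$ satisfies
$0\le\gamma\le1$, $\e^3\Tr\gamma\Op\Phi\to\int f_0\Phi$ and
$\e^3\Tr\gamma h^\sharp\to\int Ef_0$. Occupy its eigenfunctions independently,
with the eigenvalues as probabilities, and choose a typical outcome. In a Slater
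determinant the variance of $M(\Phi)$ is $O(\e^3)$, and the Lieb--Thirring
inequality gives \eqref{energy}.
\end{remark}

\subsection{Outline of the proof strategy}

The expectations of products of the $M(\Phi)$ solve the BBGKY hierarchy in weak
form. We proceed in four steps.

\smallskip\noindent$\bullet$ \underline{\bf Step 1:}
We bound the interaction term of the hierarchy uniformly in $N$ by the
$L^{6/5}$ norm of the force. Since $\nabla G\in L^{6/5}$, this reduces the
Coulomb potential to a trigonometric polynomial.

\smallskip\noindent$\bullet$ \underline{\bf Step 2:}
We remove the interband terms. Away from crossings they are small after
integration in time. Near crossings they are small by \eqref{pauli}.

\smallskip\noindent$\bullet$ \underline{\bf Step 3:}
We identify the limit hierarchy as a continuity equation on $\cX$, and apply a
superposition principle. This way of treating hierarchies is due to Ammari,
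Liard and Rouffort \cite{ALR}. For limits of fermionic states as measures on
bounded phase space densities, see \cite{FLS}.

\smallskip\noindent$\bullet$ \underline{\bf Step 4:}
We prove uniqueness. Case (B) adapts the $L^1$ estimate of Lafleche and Saffirio
\cite{LS}. Case (A) combines an $H^{-1}$ estimate in the spirit of Loeper
\cite{Lo} with an $L^1$ estimate on the region that contains the crossings.

\section{Uniform bounds on the BBGKY hierarchy}

Put $\cD X=\partial_tX+\frac i\e[H_\e,X]$ and $M_{p,a}=\sS(e_pa^\sharp)$. For
$a\in\cS$, the operator $M_{p,a}$ preserves the domain of $H_\e$. The next
proposition shows that $\cD M_{p,a}$ is bounded. So for products $X$ of such
operators, the Leibniz rule and the identity
$\frac d{dt}\langle X\rangle_t=\langle\cD X\rangle_t$ hold for all states, by
density.

\begin{proposition}\label{prp-D}
Let $a\in\cS$ and $p\in\Lambda^*$. For even $W$, define
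\[
J(U,W)=\frac i\e\Big[\sum_jU(x_j)+\e^3\sum_{i<j}W(x_i-x_j),\ M_{p,a}\Big].
\]
Then, with $C$ independent of $\e$,
\begin{gather}
\cD M_{p,a}=\frac i\e M_{p,[h,a]}+M_{p,\,ip\cdot(\nabla h)a+\dot A\cdot\nabla a}
+J(U,G)+O(\e),\label{D}\\
\|J(U,W)\|\le C\big(\|\nabla U\|_{L^{6/5}}+\|\nabla W\|_{L^{6/5}}\big).\label{J}
\end{gather}
If $U=\sum U_qe_q$ and $W=\sum W_qe_q$ are finite sums, then
\begin{equation}\label{Jtrig}
J(U,W)=\sum_qM_{p+q,\,-iq\cdot\nabla a}\,\big(U_q+W_q\,\sS(e_{-q})\big)+O(\e).
\end{equation}
In particular, $\cD M(\Phi)=O(1)$ for every $\Phi\in\cT$.
\end{proposition}

\begin{proof}
Since $h(k+\e p)=h(k)+\e p\cdot\nabla h(k)+\frac12\e^2|p|^2$, we get from
\eqref{calc} that
\[
[h^\sharp,e_pa^\sharp]
=e_p\big([h,a]+\e p\cdot(\nabla h)a+\tfrac12\e^2|p|^2a\big)^\sharp .
\]
This proves \eqref{D}.

Set $C_y=\frac i\e[W(\cdot-y),e_pa^\sharp]$. By Lemma \ref{lm-comm} in the
Appendix, $\e^3\|C_y\|_1\le C\|\nabla W\|_{L^{6/5}}$ for all $y$. The pair term
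of $J$ is
\[
\e^3\sum_j\Big(\e^3\sum_{i\ne j}(C_{x_j})_i\Big).
\]
For fixed $j$, the inner sum is a multiplication operator in $x_j$. It acts on
functions that are antisymmetric in the other $N-1$ variables. By the Pauli
bound, its norm is at most $\e^3\sup_y\|C_y\|_1$. As $\e^3N$ is bounded, this
proves \eqref{J} for $W$. The term with $U$ follows directly from \eqref{pauli}
and Lemma \ref{lm-comm}.

Finally, \eqref{calc} gives
\[
\tfrac i\e[e_q,e_pa^\sharp]=\tfrac i\e e_{p+q}\big(a-a(\cdot+\e q)\big)^\sharp
=e_{p+q}(-iq\cdot\nabla a)^\sharp+O(\e).
\]
Write $W(x_i-x_j)=\sum_qW_qe_q(x_i)e_{-q}(x_j)$. Adding the terms with $i=j$ to
the double sum costs $O(\e^6N)$, and \eqref{Jtrig} follows. The last claim holds
because $[h,a_\varphi]=0$.
\end{proof}

\begin{lemma}\label{lm-inter}
Let $\varphi\in C_c^\infty(\cB)$, let $\partial$ be a derivative in $k$, and let
$d$ be one of the families
\[
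(\partial h)a_\varphi-a_{\varphi\,\partial E},\qquad
\partial a_\varphi-a_{\partial\varphi}.
\]
Let $X=\alpha(t)M(\Phi_1)\cdots M(\Phi_r)$ with $\alpha\in C^1$. Then
$\int_{t_1}^{t_2}\langle XM_{p,d}\rangle_t\,dt\to0$.
\end{lemma}

\begin{proof}
Suppose first that $d=[h,c]$ with $c\in\cS$. By Proposition \ref{prp-D},
\[
\e\,\cD(XM_{p,c})=iXM_{p,d}+O(\e),
\]
so the time integral is $O(\e)$.

By a partition of unity, we may assume that $\varphi$ is supported in a single
branch $(E,P)$ over a small ball. We give the formulas on that ball and extend
them by equivariance. Differentiating $(h-E)P=0$ and multiplying by $P$ on the
right gives
\[
\varphi(\partial h-\partial E)P=-[h,\varphi(\partial P)P].
\]
This settles the first family.

The second family is $\varphi\,\partial P$. Let $Z$ be the set where $P(k)$ is
not the whole eigenprojection. It is relatively closed and has measure zero.
Off $Z$, the reduced resolvent $R=(h-E+P)^{-1}(1-P)$ is smooth as a map from
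$L^2$ to $H^2$. Since $P(\partial P)P=0$,
\[
\big[h,\ R(\partial P)P-P(\partial P)R\big]=(\partial P)P+P\,\partial P
=\partial P .
\]
Hence $\psi\varphi\,\partial P$ is a commutator of the required form whenever
$\psi$ is smooth and vanishes near $Z$. By \eqref{pauli} and \eqref{riemann}, the
remainder contributes at most $C\|(1-\psi)\varphi\|_{L^1}$ in the limit. This can
be made arbitrarily small.
\end{proof}

\begin{lemma}\label{lm-tight}
There is a constant $C_T$ such that $\langle\sS(h^\sharp)\rangle_t\le C_T$ on
$[0,T]$. Moreover, for every $n$ and every trigonometric polynomial $u$,
\begin{align}
\limsup_{\e\to0}\ \sup_{t\le T}\ \langle\sS(1)-M(\chi_n)\rangle_t
&\le C_T/n,\label{tight1}\\
\limsup_{\e\to0}\ \sup_{t\le T}\ \langle|\sS(u)-M(u\chi_n)|^2\rangle_t
&\le C_T\|u\|_{L^\infty}^2/n.\label{tight2}
\end{align}
\end{lemma}

\begin{proof}
As $G$ is bounded below, $\sS(h^\sharp)\le\e^3H_\e+C$. By \eqref{lower},
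$\pm\e^3\partial_tH_\e\le C\sS(h^\sharp)$. The first claim now follows from
\eqref{energy} and Gronwall's lemma.

By Lemma \ref{lm-cutoff},
\[
0\le1-a_{\chi_n}\le h/n+(1-\zeta_n)\mathbf 1(h\le2n).
\]
By \eqref{lower} and \eqref{pauli}, the second term contributes at most
$Cn^{3/2}\|1-\zeta_n\|_{L^1}$ in the limit. This gives \eqref{tight1}.
The Cauchy--Schwarz inequality gives $|\sS(O)|^2\le\e^3N\,\sS(O^*O)$. Applying it
to $O=u(1-a_{\chi_n}^\sharp)$ yields \eqref{tight2}.
\end{proof}

\section{From the BBGKY hierarchy to the limit hierarchy}

A \emph{polynomial} $\cP$ on $\cX$ is a linear combination of products of the
functions $f\mapsto\int f\Phi$, $\Phi\in\cT$. We write $\cP(M)$ for the same
expression in the $M(\Phi)$. Polynomials are dense in $C(\cX)$.

\begin{proposition}\label{prp-mu}
Along a subsequence, there is a weakly continuous family of probability measures
$\mu_t$ on $\cX$ such that $\langle\cP(M)\rangle_t\to\int\cP\,d\mu_t$ uniformly on
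$[0,T]$, for every polynomial. Moreover,
\begin{equation}\label{limbounds}
\int\Big(\int Ef\Big)d\mu_t\le C_T,\qquad
\int\Big(\int(1-\chi_n)f\Big)d\mu_t\le C_T/n .
\end{equation}
\end{proposition}

\begin{proof}
Fix $t$. Consider the $C^*$-algebra of bounded sequences of operators indexed by
$\e$, modulo the sequences that tend to zero in norm. By \eqref{pauli} and
\eqref{hom}, the classes of the $M(\Phi)$ generate a commutative unital
$C^*$-subalgebra. A character of this subalgebra defines a linear form $l$ on
$\cT$.

Let $\Theta\in\cT$ and $O=\Op\Theta$. Then $M(|\Theta|^2)=\sS(O^*O)+O(\e)$, and
\[
0\le\sS(O^*O)\le\e^3\Tr O^*O\to\int|\Theta|^2 .
\]
For the limit we used \eqref{riemann}, and the fact that distinct Fourier modes
of $\Theta$ give no cross terms when $L$ is large. Thus
$0\le l(|\Theta|^2)\le\int|\Theta|^2$. The form $l(\bar\Theta\Theta')$ is
therefore given by an operator between $0$ and $1$ on $L^2(\T\times\cB)$.
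This operator commutes with multiplication by all elements of $\cT$, so it is
multiplication by a function $0\le f\le1$. Every $\Phi\in\cT$ is a product of two
elements of $\cT$, so $l(\Phi)=\int f\Phi$. Since $M(\varphi)\le\e^3N$ for
$0\le\varphi\le1$, we have $f\in\cX$.

Every character is thus evaluation at a point of $\cX$. It follows that
\[
\limsup_{\e\to0}\|\cP(M)\|\le\sup_\cX|\cP|,
\]
and that the class of $\cP(M)$ is nonnegative if $\cP\ge0$ on $\cX$.

By Proposition \ref{prp-D}, the functions $t\mapsto\langle\cP(M)\rangle_t$ are
Lipschitz uniformly in $\e$. We choose a subsequence along which they converge
for a countable dense family of polynomials. By the norm bound they converge for
every polynomial, and by equicontinuity the convergence is uniform. The Riesz
representation theorem gives $\mu_t$.

The first bound in \eqref{limbounds} follows from $a_{E\chi_n}\le h$, Lemma
\ref{lm-tight} and Fatou's lemma. The second follows from \eqref{tight1} and
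$\int f\le\nu$.
\end{proof}

\begin{proposition}\label{prp-hier}
Let $\cP(f)=\prod_{j=1}^r\int f\Phi_j$, and let $\cP_j$ be the same product
without its $j$-th factor. For $0\le t_1<t_2\le T$,
\begin{equation}\label{hier}
\int\cP\,d\mu_{t_2}-\int\cP\,d\mu_{t_1}
=\sum_{j=1}^r\int_{t_1}^{t_2}\!\!\int\cP_j(f)\,\mathfrak b_t(f;\Phi_j)\,
d\mu_t(f)\,dt .
\end{equation}
\end{proposition}

\begin{proof}
We may assume $\Phi_j=e_{p_j}\varphi_j$. Integrate $\langle\cD\cP(M)\rangle_t$
over $[t_1,t_2]$, using the Leibniz rule and \eqref{D}. The terms with $1/\e$
vanish, because $[h,a_{\varphi_j}]=0$.

Given $\eta>0$, replace $U$ and $G$ by trigonometric polynomials $U'$ and $G'$,
with $U'$ smooth in $t$ and $G'$ even, whose gradients differ from the original
ones by at most $\eta$ in $L^{6/5}$. By \eqref{J}, the error is at most $C\eta$,
uniformly in $\e$.

Now insert \eqref{Jtrig}. Up to $O(\e)$, every term is a product of bounded
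one-body sums, and these commute up to $O(\e^3)$. Move $\sS(e_{-q})$ to the right
and replace it by $M(e_{-q}\chi_n)$. By \eqref{tight2}, the error is at most
$C_\eta n^{-1/2}$ in the limit.

By Lemma \ref{lm-inter}, we may next replace $(\nabla h)a_{\varphi_j}$ by
$a_{\varphi_j\nabla E}$, and $\nabla a_{\varphi_j}$ by $a_{\nabla\varphi_j}$.
What remains is a polynomial in $M$ with time-dependent coefficients.
Proposition \ref{prp-mu} gives its limit. It is the right side of \eqref{hier},
with $F_f$ replaced by
\[
\dot A-\nabla U'-\nabla G'*\rho_{\chi_nf}.
\]
Since $0\le f\le1$, the term $\mathfrak b_t(f;\Phi_j)$ depends continuously on the
force in $L^1(\T)$, uniformly in $f$. By \eqref{limbounds}, restoring $F_f$ costs
at most $C\eta+C_\eta/n$. We let $n\to\infty$, and then $\eta\to0$.
\end{proof}

\section{Uniqueness for the limit equation}

\begin{proposition}\label{prp-uniq}
Let $f$ and $g$ be weak solutions on $[0,T]$ with $f(0)=g(0)$. If $f$ satisfies
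{\rm(A)} or {\rm(B)}, then $f=g$.
\end{proposition}

We first show that no mass is lost at the crossings or at infinite energy.
Write $b_g=(\nabla E,F_g)$. This vector field is divergence free.

\begin{lemma}\label{lm-ren}
Let $g$ be a weak solution. Let $w(t)$ be weak-$*$ continuous, with $|w|\le1$,
$\sup_t\int|w|<\infty$ and $\int_0^T\!\int E|w|<\infty$. Let
$\Theta(t,x,\sigma)\in[0,1]$ be Lipschitz and equal to $1$ outside a compact set.
Suppose that $\partial_tw+\dv(b_gw)=s$ near the support of $\Theta$, where the
$s(t)$ are measures with $\int_0^T\|s(t)\|\,dt<\infty$. Then
\[
\int|w|\Theta\,\Big|_0^t\le
\int_0^t\!\!\int|w|\,(\partial_t+b_g\cdot\nabla)\Theta+\int_0^t\|s\| .
\]
\end{lemma}

\begin{proof}
By \eqref{53} and elliptic regularity, $b_g\in L^1_tW^{1,1}_{\rm loc}$. Mollify
$w$ in $(x,k)$ near the support of $\Theta\chi_n$. The commutator of the
mollification with $\dv(b_g\,\cdot)$, applied to $w$, tends to zero in
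$L^1_{\rm loc}$ by \cite[Lemma II.1]{DL}. This proves the inequality with
$\Theta\chi_n$ in place of $\Theta$.

It remains to control the term with $\nabla_k\chi_n$. By \eqref{lower} and
$|\nabla E|^2\le4E$,
\[
\int|w||F_g||\nabla_k\chi_n|\le
Cn^{3/2}\|\nabla\zeta_n\|_{L^1}\|F_g\|_{L^1}
+Cn^{-1/2}\|F_g\|_{L^{5/2}}\|\rho_{|w|}\|_{L^{5/3}} .
\]
Sobolev's inequality and interpolation with the mass give
\[
\|F_g\|_{L^{5/2}}\le C+C\|\rho_g\|_{L^{15/11}}
\le C+C\|\rho_g\|_{L^{5/3}}^{2/3}.
\]
By \eqref{53}, the term with $\nabla_k\chi_n$ therefore tends to zero in
$L^1(0,T)$. Since $\int|w(t)|(1-\chi_n)\to0$ for every $t$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prp-uniq}]
Put $w=g-f$ and $\widetilde F=F_g-F_f=-\nabla G*\rho_w$. Then
\begin{equation}\label{diff}
\partial_tw+\dv(b_gw)=-\dv_k(\widetilde Ff).
\end{equation}

\emph{Case} (B). The right side of \eqref{diff} is a measure of mass at most
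\[
\int_\T|\widetilde F|\,m\,dx\le\|\nabla G\|_{L^{q'}}\|m\|_{L^q}\|w\|_{L^1}.
\]
Here $q'<3/2$, so $\nabla G\in L^{q'}$. Lemma \ref{lm-ren} with $\Theta=1$ and
Gronwall's lemma give $w=0$.

\emph{Case} (A). It suffices to prove $w=0$ on an interval $[0,\tau]$ whose length
depends only on $f$, since the argument can then be repeated. The density
$\rho_f$ is bounded, so $F_f$ is bounded and log-Lipschitz in $x$. For
$\lambda\ge1$, mollification at scale $e^{-\lambda}$ gives a field $F^\lambda$
with
\[
\|F^\lambda\|_{L^\infty}\le\|F_f\|_{L^\infty},\qquad
\|\nabla F^\lambda\|_{L^\infty}\le C\lambda,\qquad
\|F^\lambda-F_f\|_{L^\infty}\le C\lambda e^{-\lambda}.
\]
Let $\cK_r$ be the closed $r$-neighbourhood of $\cK$, and fix $r$ such that
$\cK_{4r}$ is compact. Choose a smooth $\vartheta:\cB\to[0,1]$ that vanishes on
$\cK_{2r}$ and equals $1$ outside $\cK_{3r}$. Assume
$\tau\sup_t\|F_f\|_{L^\infty}\le r/2$.

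The characteristics of $b^\lambda=(\nabla E,F^\lambda)$ that meet
$\T\times\cK_{3r}$ stay in $\T\times\cK_{4r}$ during $[0,\tau]$. Their flow
preserves the measure. Its derivative is bounded by $e^{C_0\lambda|t-s|}$, where
$C_0$ depends only on $f$. Define
\[
y(s)=\|\widetilde F(s)\|_{L^2}+\lambda e^{-\lambda},\qquad
I(t)=\int_0^te^{C_0\lambda(t-s)}y(s)\,ds,
\]
and fix $t\le\tau$.

We first estimate $w$ away from $\cK$. Transport $\vartheta$ backwards from time
$t$ along $b^\lambda$, and call the result $\vartheta_s$. It vanishes on $\cK_r$,
so the right side of \eqref{diff} vanishes near its support. Its gradient is
supported in $\T\times\cK_{4r}$ and is bounded by $Ce^{C_0\lambda(t-s)}$.
Put $Q(s)=\int|w(s)|\vartheta_s^2$. Lemma \ref{lm-ren}, the bound $|w|\le1$ and
the Cauchy--Schwarz inequality give, for $s\le t$,
\[
Q(s)\le2\int_0^s\!\!\int|w|\,\vartheta_{s'}\,|F_g-F^\lambda|\,
|\nabla_k\vartheta_{s'}|\le C\,I(t)\sup_{s'\le t}Q(s')^{1/2}.
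\]
Hence $Q(t)^{1/2}\le CI(t)$. By Sobolev's inequality and interpolation,
\begin{equation}\label{outer}
\|\rho_{\vartheta^2w(t)}\|_{H^{-1}}\le C\|\rho_{\vartheta^2w(t)}\|_{L^{6/5}}
\le CQ(t)^{7/12}\|\rho_{|w(t)|}\|_{L^{5/3}}^{5/12}\le C\beta(t)I(t).
\end{equation}
Here $\beta=1+\|\rho_{|w|}\|_{L^{5/3}}^{5/12}$ belongs to $L^1(0,T)$ by
\eqref{53}, and we used that $Q$ is bounded.

For the remaining part of $w$, write the equation as
\[
\partial_tw+\dv(b^\lambda w)=-\dv_k\big(\widetilde Fg+(F_f-F^\lambda)w\big).
\]
For $u\in C^\infty(\T)$, test it with the function $\Phi_s$ obtained by
transporting $u(1-\vartheta^2)$ backwards from time $t$. This function is
supported in $\T\times\cK_{4r}$, and
$\|\nabla\Phi_s\|_{L^2}\le Ce^{C_0\lambda(t-s)}\|u\|_{H^1}$. As $g$ and $w$ are
bounded, we obtain
\begin{equation}\label{inner}
\|\rho_{(1-\vartheta^2)w(t)}\|_{H^{-1}}\le CI(t).
\end{equation}

Since $\|\widetilde F\|_{L^2}\le C\|\rho_w\|_{H^{-1}}$, the bounds \eqref{outer}
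and \eqref{inner} give $y\le\lambda e^{-\lambda}+C\beta I$. Thus
$Y(t)=e^{-C_0\lambda t}I(t)$ satisfies $Y'\le\lambda e^{-\lambda}+C\beta Y$ and
$Y(0)=0$. With a constant independent of $\lambda$, we conclude that
\[
\int_0^\tau\|\widetilde F\|_{L^2}\,dt\le I(\tau)
\le C\lambda e^{-\lambda(1-C_0\tau)} .
\]
If $C_0\tau<1$, letting $\lambda\to\infty$ gives $\widetilde F=0$ on $[0,\tau]$.
The right side of \eqref{diff} then vanishes, and Lemma \ref{lm-ren} with
$\Theta=1$ gives $w=0$.
\end{proof}

\section{Proof of the main results}

\subsection{Proof of Theorem \ref{thm-1}}

We use the superposition principle of Ambrosio and Trevisan
\cite[Theorem 7.1]{AT}. Let a weakly continuous family of probability measures
$\mu_t$ on $\R^{\mathbb N}$ solve the continuity equation, tested against smooth
cylindrical functions, for a Borel vector field whose components belong to
$L^1(d\mu_t\,dt)$. Then the $\mu_t$ are the time marginals of a probability
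measure on continuous paths, and this measure is concentrated on integral curves
of the field.

Choose a sequence of real $\Phi_j\in\cT$ such that every real
$\Phi\in C_c^1(\T\times\cB)$ is a $C^1$ limit of a subsequence with supports in a
fixed compact set. The coordinates $\int f\Phi_j$ embed $\cX$ as a compact subset
of $\R^{\mathbb N}$. On it, each $\mathfrak b_t(f;\Phi_j)$ is a bounded Borel
function, which we extend by zero.

Proposition \ref{prp-hier} is the continuity equation for this field, tested
against polynomials. It extends to smooth cylindrical functions by the
Weierstrass theorem in $C^1$. We obtain a measure $\mathbb P$ with marginals
$\mu_t$. Almost every path lies in $\cX$ at rational times, hence at all times.
It solves \eqref{BVP} against every $\Phi_j$, hence against every test function.
By \eqref{limbounds} it satisfies $\int_0^T\!\int Ef<\infty$. Together with
Proposition \ref{prp-mu}, this proves the theorem. \qed

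\subsection{Proof of Theorem \ref{thm-2}}

Uniqueness is Proposition \ref{prp-uniq}. Concentration of the initial states
means that $\mu_0=\delta_{f_0}$. So every measure $\mathbb P$ given by Theorem
\ref{thm-1} equals $\delta_f$, and the whole sequence converges. The cases
$r=1,2$ of that theorem show that the first term in \eqref{conv} tends to zero.
For the second term, approximate $u$ uniformly by trigonometric polynomials, and
use \eqref{tight2} and \eqref{limbounds}. \qed

\subsection{Proof of Corollary \ref{cor}}

By \eqref{limbounds}, $\int Ef_0<\infty$. In each case we exhibit a weak solution
satisfying (A) or (B).

(i) Theorem \ref{thm-1} provides a weak solution $g$ with datum $f_0$. Since $\cK$
is open and closed, $w=(g-c)\mathbf 1_{\cB\setminus\cK}$ solves
$\partial_tw+\dv(b_gw)=0$ with zero datum. Lemma \ref{lm-ren} gives $w=0$, so $g$
satisfies (A).

(ii) Choose $r$ such that $\cK_{4r}$ is compact, and let
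$\rho_*=|\cK_{4r}|+\int_{\cB\setminus\cK}c\,d\sigma$. Consider the closed convex
set of all $\rho\in C([0,T];H^{-1}(\T))$ with $0\le\rho\le\rho_*$. Their forces
are uniformly bounded and uniformly log-Lipschitz. If $T$ is small, the
characteristics move by less than $r$ in $k$. Transporting $f_0$ along them gives
a function $f$ that equals $c$ outside $\cK_r$, so $0\le\rho_f\le\rho_*$.

Testing the transport equation with $u(x)\varphi(\sigma)$, where $\varphi=1$ on
$\cK_{2r}$, shows that $\rho_f$ is uniformly Lipschitz in time with values in
$H^{-1}$. Hence the map $\rho\mapsto\rho_f$ is compact. It is continuous by the
stability of log-Lipschitz flows. Schauder's theorem gives a fixed point, which
satisfies (A).

(iii) The stated function has constant density, so $F_f=\dot A$. It solves
\eqref{BVP}, and $m$ is bounded.

(iv) Mollify $G$ and the $\lambda_j$. The resulting system \eqref{bands} has a
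smooth bounded kernel, so it has a global Lipschitz solution. The following
estimates are uniform in the mollification, which preserves the bound on
$\nabla^2\lambda_j$ up to a constant.

Since $\rho\le n$, every characteristic satisfies $\dot k\cdot\omega\ge c_0>0$
and $|\dot k|\le C$. Let $b$ be its least distance to $\cZ_n$ during $[0,T]$.
Lift it to $\R^3$, and let $t_0$ be a time of closest approach to a lifted point
$z$ of $\cZ_n$. Then $|k(t)-z|\ge\max(b,c_0|t-t_0|/2)$. Only boundedly many $z$
matter, so
\[
\int_0^T|\nabla^2\lambda_j(k(t))|\,dt\le C_1\log(2+1/b).
\]
If $b<r\le1$, the characteristic spends a time at least $r/C$ within distance $2r$
of $\cZ_n$. The flow preserves the measure, so the characteristics with $b<r$ have
measure at most $Cr^2$.

Put $\kappa(t)=\|\nabla F(t)\|_{L^\infty}$. Under the linearized flow, the norm
$\alpha|\delta x|+|\delta k|$ changes at a rate at most
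$\alpha|\nabla^2\lambda_j|+\kappa/\alpha$. For $\alpha=1/(4C_1)$, the function
$(2+1/b)^{4\alpha C_1}$ is integrable. Therefore
\[
\|\nabla f_j(t)\|_{L^4(\T\times\T^*)}\le C\exp\Big(\alpha^{-1}\int_0^t\kappa\Big).
\]
As $\rho$ is bounded, the standard logarithmic estimate for the Poisson equation
gives $\kappa\le C\log(e+\|\nabla\rho\|_{L^4})$. Thus
$\kappa(t)\le C+C\int_0^t\kappa$, and the $f_j$ are bounded in
$L^\infty_tW^{1,4}$. Their time derivatives are bounded in $L^\infty_tL^4$.
A subsequence converges in $C_tL^4$ as the mollification is removed. The limit
is a weak solution satisfying (B) with $q=4$. \qed

\appendix

\section{A commutator estimate in the trace norm}

\begin{lemma}\label{lm-comm}
For $a\in\cS$ there is a constant $C$ such that, for all $\e$, all $t\le T$ and
all $W\in W^{1,6/5}(\T)$,
\[
\|[W,a^\sharp]\|_1\le C\e^{-2}\|\nabla W\|_{L^{6/5}} .
\]
\end{lemma}

\begin{proof}
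Let $Q$ be a fundamental parallelepiped of $\Lambda$. Divide $\T$ into the cells
$Q_m=\e(m+Q)$, $m\in\Lambda/L\Lambda$. Identify each $L^2(Q_m)$ with $L^2(Q)$ by
unitary rescaling, and denote the variable in $Q$ by $s$. The block
$a_{mn}=\mathbf 1_{Q_m}a^\sharp\mathbf 1_{Q_n}$ is then
\[
a_{mn}=\e^3\sum_{\ell\in\Lambda^*/L\Lambda^*}e^{i\e\ell\cdot(m-n)}\,
\tilde a(\e\ell),\qquad
\tilde a(k)=e^{ik\cdot s}a(k+A)e^{-ik\cdot s}.
\]
By equivariance, $\tilde a$ is $\Lambda^*$-periodic. So $a_{mn}$ is the sum of its
Fourier coefficients over the indices congruent to $m-n$ modulo $L\Lambda$.

Since $H^2\subset L^\infty$, the kernel of $\tilde a(k)$ is smooth in $k$ with
values in the projective tensor product of two copies of $L^\infty(Q)$. Its
Fourier coefficients decay rapidly in that norm. Consequently, for every
function $v$,
\begin{equation}\label{block}
\|v\,a_{mn}\|_1+\|a_{nm}v\|_1\le C(1+|m-n|)^{-5}\,\e^{-3/2}\|v\|_{L^2(Q_m)},
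\end{equation}
where $|m-n|$ is the distance in $\Lambda/L\Lambda$.

Let $W_n$ be the average of $W$ over $Q_n$. Let $B_m$ be a ball of radius $C\e$
containing $Q_m$ and its neighbours, and put
$\omega_m=\e^{-5/2}\|\nabla W\|_{L^{6/5}(B_m)}$. For neighbours $m$ and $m'$, the
Sobolev--Poincar\'e inequality gives
\[
\e^{-3/2}\|W-W_m\|_{L^2(Q_m)}+|W_m-W_{m'}|\le C\e\,\omega_m .
\]
For each $z\in\Lambda/L\Lambda$, fix a chain $\gamma(z)$ of at most $C(1+|z|)$
neighbouring cells from $0$ to $z$. Then
\[
\e^{-3/2}\|W-W_n\|_{L^2(Q_m)}\le C\e\sum_{j\in\gamma(m-n)}\omega_{n+j}.
\]
We now write
\[
[W,a^\sharp]=\sum_{m,n}\big((W-W_n)a_{mn}-a_{mn}(W-W_n)\big)
\]
and apply \eqref{block}. Since $\sum_z(1+|z|)^{-4}$ is bounded uniformly in $L$,
the trace norm is at most $C\e\sum_m\omega_m$. By H\"older's inequality,
$\sum_m\omega_m\le C\e^{-3}\|\nabla W\|_{L^{6/5}}$.
\end{proof}

\section{Structure of the crossing set}\label{app-B}

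We prove Lemma \ref{lm-cutoff}. The first step is an elementary case of
multiparameter perturbation theory; see \cite{KP,PR} for much finer results.

\begin{lemma}\label{lm-matrix}
Let $B(k)$ be a real analytic family of Hermitian matrices on a ball in $\R^3$.
Call a point good if $B=\sum E_\alpha P_\alpha$ near it, with analytic
$E_\alpha$ and analytic, mutually orthogonal projections $P_\alpha$ whose sum is
the identity. Then the points that are not good form a relatively closed set of
zero $\mathcal H^2$ measure.
\end{lemma}

\begin{proof}
The good set is open. We argue by induction on the size of the matrices.
Subtracting a scalar, we may assume that $B$ is traceless and not identically
zero. Where $B\ne0$, it has two distinct eigenvalues. Near such a point, Riesz
projections split $B$ analytically into smaller blocks, and the induction
hypothesis applies.

The zero set of $B$ lies in a countable union of analytic hypersurfaces. Indeed,
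at each zero, some partial derivative of the real or imaginary part of an entry
vanishes and has nonzero gradient. Let $Y$ be one of these hypersurfaces, given
by $t=0$ in local analytic coordinates. Write $B=t^jB_1$, where $B_1$ is analytic,
Hermitian and traceless, and does not vanish identically on $Y$. Then
$B_1\ne0$ at $\mathcal H^2$-almost every point of $Y$. Near each such point $B_1$
splits into smaller blocks, hence so does $B$, and the induction hypothesis
applies again. Countably many of these neighbourhoods suffice.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lm-cutoff}]
Given $k_0$, choose $R>2n$ outside the spectrum of $h(k_0)$. Near $k_0$, the
projection $\mathbf 1(h(k)<R)$ is analytic. In an analytic orthonormal frame of
its range, $h(k)$ is a matrix as in Lemma \ref{lm-matrix}. At a good point, merge
the terms with identical $E_\alpha$. The resulting pairs $(E_\alpha,P_\alpha)$ are
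branches, and they exhaust the spectrum below $R$. By orthogonality, there are
no other germs with energy below $R$ over nearby points.

Cover $\T^*$ by finitely many closed balls on which this applies. We obtain a
compact set $S\subset\T^*$ with $\mathcal H^2(S)=0$, off which the spectrum in
$(-\infty,2n]$ is locally exhausted by finitely many branches. Cover $S$ by
finitely many open balls with radii $r_i\le1$ and $\sum r_i^2$ small. Let
$\zeta_n$ be the product of smooth cutoffs that vanish on these balls and equal
one outside the doubled balls. Then
\[
\|1-\zeta_n\|_{L^1}+\|\nabla\zeta_n\|_{L^1}\le C\sum r_i^2\le n^{-3}.
\]
The part of $\{E\le2n\}$ over the support of $\zeta_n$ is compact, so
$\chi_n\in C_c^\infty(\cB)$. The formula for $a_{\chi_n}$ is the spectral
theorem.
\end{proof}

\end{document}
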